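# Boundary stationary random subgroups without record times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cascioli, Gilabert Vio and Silva gave a recurrence condition on a subgroup $H$ of a countable group under which some symmetric, non-degenerate, finite-entropy random walk has a boundary other than $\delta_{\{e\}}$ on the orbit closure of $H$. Their proof uses the theory of records of i.i.d. sequences. We give a short, self-contained proof by bounding one number, the expected length of the path $(w_nHw_n^{-1})_{n\ge0}$. The argument works for arbitrary actions on compact metric spaces. We also give a short proof of their second main theorem, on normalish subgroups.

## 1. Introduction

Let $G$ be a countable group. The space $\mathrm{Sub}(G)\subseteq\{0,1\}^G$ of its subgroups is compact and metrizable, and $G$ acts on it by the homeomorphisms $g\cdot H=gHg^{-1}$.

Given a probability measure $\mu$ on $G$, let $g_1,g_2,\dots$ be independent with law $\mu$, and put $w_0=e$ and $w_n=g_1\cdots g_n$. The measure $\mu$ is *non-degenerate* if its support generates $G$ as a semigroup. Its *entropy* is $-\sum_g\mu(g)\log\mu(g)$. A probability measure $\eta$ on a compact metric $G$-space is *$\mu$-stationary* if $\eta=\sum_g\mu(g)\,g\eta$. It is a *$\mu$-boundary* if, in addition, $w_n\eta$ almost surely converges weak\* to a Dirac mass.

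### Known results

Hartman and Kalantar [6] proved that $G$ is C\*-simple if and only if, for some $\mu$, the only $\mu$-stationary measure on the amenable subgroups is $\delta_{\{e\}}$. The main theorem of Cascioli, Gilabert Vio and Silva produces measures with the opposite behaviour. We state it in the stronger form given in their Section 3.2.

**Theorem 1** ([2, Theorem A]). *Let $H\ne\{e\}$ be a subgroup of $G$. Suppose that for all finite $Q,Z\subseteq G$ there is $b\in G$ with*
$$bZ\cup b^{-1}Z\subseteq\{g\in G: Q\cap H=Q\cap gHg^{-1}\}.$$
*Then there is a non-degenerate, symmetric, finite-entropy probability measure $\mu$ on $G$ such that $w_nHw_n^{-1}$ converges almost surely to a non-trivial subgroup. The law of the limit is a $\mu$-boundary, supported on $\overline{G\cdot H}$ and distinct from $\delta_{\{e\}}$. If $H$ is amenable, so is the limit.*

To my knowledge, the only previous proof is the one in [2]. It uses the method of record times of Frisch, Hartman, Tamuz and Vahidi Ferdowsi [5], as developed by Erschler and Kaimanovich [3]; see [4] for another recent use of this method. Two results are quoted there: a criterion for records to be eventually simple [1, 7], and the existence of a gauge bounding record times in terms of record values [3, Lemma 2.17]. The proof then builds three sequences of finite subsets of $G$ and follows a typical trajectory by induction on its records.

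### What is new

We give a new proof of Theorem 1 that uses no records, stopping times or gauge. It goes through the following quantitative statement.

Let $G$ act by homeomorphisms on a compact metric space $(X,d)$ with $d\le1$, and let $x\in X$. Consider the condition

> **(R)** There is a sequence $(b_j)$ in $G$ such that $b_jzx\to x$ and $b_j^{-1}zx\to x$ for every $z\in G$.

**Theorem 2.** *If (R) holds, then for every $\varepsilon\in(0,\frac12]$ there is a symmetric, fully supported, finite-entropy probability measure $\mu$ on $G$ such that*
$$\mathbb E\sum_{n\ge1}d(w_{n-1}x,w_nx)\le3\varepsilon .$$

A path of finite length converges, and a short path ends near its starting point. So this one inequality gives both the convergence and the non-triviality needed in Theorem 1.

To prove it, we build $\mu$ by adding mass in small pieces. Condition (R) makes the first-order cost of each piece negligible, and the second-order costs are summable. As in [5] and [2], the resulting measure is a heavy-tailed mixture of inductively chosen pairs $b^{\pm1}$. The idea that the newest element should rarely occur twice is due to [5]. The new ingredients are the length functional and its perturbation estimate.

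Sections 2 and 3 contain the complete proof of Theorem 1, using only textbook measure theory and probability. Section 4 shows that (R) is also necessary in Theorem 2. Section 5 is independent of the others and simplifies the proof of the second main theorem of [2].

## 2. Proof of Theorem 2

For a non-negative measure $\sigma$ on $G$ of total mass $|\sigma|\le1$, define
$$L(\sigma)=\sum_{n\ge1}\int_{G^n}d(g_1\cdots g_{n-1}x,\;g_1\cdots g_nx)\;\mathrm d\sigma^{\otimes n}(g_1,\dots,g_n).$$
For a probability measure, this is the expectation in Theorem 2. Write $\beta_b=\frac12(\delta_b+\delta_{b^{-1}})$.

**Lemma.** *Assume (R), and let $p,t>0$ satisfy $|\sigma|+p=1-t$. Then there is $b\in G$ with*
$$L(\sigma+p\beta_b)\le L(\sigma)+2p^2/t^3 .$$

*Proof.* In the definition of $L(\sigma+p\beta_b)$, expand each $(\sigma+p\beta_b)^{\otimes n}$ into $2^n$ product measures. Sort these by the number of factors $p\beta_b$.

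*No such factor.* These terms contribute $L(\sigma)$.

*At least two.* By a union bound over the positions of two such factors, and since $d\le1$, these terms contribute at most
$$\sum_{n\ge2}\binom n2p^2(1-t)^{n-2}=\frac{p^2}{t^3},$$
whatever $b$ is.

*Exactly one.* Take $b=b_j$. Fix $n$, the position $i$ of the factor $p\beta_b$, the sign in $g_i=b_j^{\pm1}$, and the other $n-1$ letters. The weight of such a choice is $\frac p2\prod_{l\ne i}\sigma(g_l)$. These weights do not depend on $j$, and their sum is $\sum_n np|\sigma|^{n-1}<\infty$.

Put $u=g_1\cdots g_{i-1}$. Each of the points $g_1\cdots g_{n-1}x$ and $g_1\cdots g_nx$ is either $ux$ or of the form $ub_j^{\pm1}zx$, with $z$ independent of $j$. By (R) and the continuity of $u$, both points tend to $ux$, so their distance tends to $0$. By dominated convergence, the total contribution of these terms tends to $0$ as $j\to\infty$. Choose $j$ so that it is at most $p^2/t^3$. $\square$

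*Proof of Theorem 2.* Put $t_k=(1+\varepsilon k)^{-1/2}$ for $k\ge0$, and $p_k=t_{k-1}-t_k$ for $k\ge1$. Then $p_1+\dots+p_k=1-t_k\to1$. The mean value theorem and the bound $(t_{k-1}/t_k)^3\le(1+\varepsilon)^{3/2}<2$ give
$$p_k\le\tfrac{\varepsilon}{2}\,t_{k-1}^3\le\varepsilon\,t_k^3. \tag{1}$$

List the elements of $G$ as $a_1,a_2,\dots$, allowing repetitions, and start with
$$\sigma_1=p_1\sum_{i\ge1}2^{-i}\beta_{a_i}.$$
Since $d\le1$ and $p_1\le\varepsilon/2$, we have $L(\sigma_1)\le\sum_{n\ge1}p_1^n\le\varepsilon$.

For $k\ge2$, apply the Lemma to $\sigma_{k-1}$ with $p=p_k$ and $t=t_k$. By (1), we obtain $c_k\in G$ such that $\sigma_k=\sigma_{k-1}+p_k\beta_{c_k}$ satisfies
$$L(\sigma_k)\le L(\sigma_{k-1})+2\varepsilon p_k .$$
The measures $\sigma_k$ increase to a symmetric, fully supported probability measure $\mu$. By monotone convergence,
$$L(\mu)\le\varepsilon+2\varepsilon\sum_{k\ge2}p_k\le3\varepsilon .$$

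Finally, $\mu$ is a sum of point masses with weights $p_12^{-i-1}$ $(i\ge1)$ and $p_k/2$ $(k\ge2)$, each used twice. Since $s\mapsto-s\log s$ is subadditive and $p_k=O(k^{-3/2})$ by (1), the entropy of $\mu$ is finite. $\square$

## 3. Proof of Theorem 1

Take $X=\mathrm{Sub}(G)$ with any compatible metric $d\le1$, and $x=H$. Apply the hypothesis with $Q=Z$ running through an increasing sequence of finite sets that exhausts $G$. The resulting elements $b_j$ satisfy (R). By Theorem 2, there is a symmetric, fully supported, finite-entropy $\mu$ with $L(\mu)<d(H,\{e\})$.

Almost surely the path $(w_n\cdot H)$ has finite length, so it converges to some $K\in\overline{G\cdot H}$. Let $\eta$ be the law of $K$. By the triangle inequality,
$$\mathbb E\,d(H,K)\le L(\mu)<d(H,\{e\}),$$
and hence $\eta\ne\delta_{\{e\}}$.

The remaining assertions follow by standard arguments, which we include. Let $K_n=\lim_m(g_{n+1}\cdots g_m)\cdot H$. Then $K=w_n\cdot K_n$, and $K_n$ has law $\eta$ and is independent of $g_1,\dots,g_n$.

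* Taking $n=1$ shows that $\eta$ is stationary. For $f\in C(X)$, martingale convergence gives
$$\int f\,\mathrm d(w_n\eta)=\mathbb E[f(K)\mid g_1,\dots,g_n]\longrightarrow f(K)\quad\text{almost surely}.$$
As $C(X)$ is separable, $w_n\eta\to\delta_K$ almost surely. So $\eta$ is a $\mu$-boundary.

* For every $n$, $K$ is trivial if and only if $K_n$ is. Triviality of $K$ is thus a tail event of probability less than $1$. By Kolmogorov's zero–one law, it has probability $0$.

* Every finitely generated subgroup of $K$ lies in $w_nHw_n^{-1}$ for large $n$. So $K$ is amenable if $H$ is. $\square$

## 4. The converse of Theorem 2

**Proposition 3.** *Suppose that for every $\varepsilon>0$ there is a symmetric, fully supported probability measure $\mu$ on $G$ with $L(\mu)\le\varepsilon$. Then (R) holds.*

*Proof.* Fix $\varepsilon$, such a $\mu$, and a finite non-empty set $Z\subseteq G$. We have $\mathbb E\,d(x,w_nx)\le\varepsilon$ for all $n$. For each $z\in Z$,
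$$\mu(z)\sum_{n\ge0}\mathbb E\,d(w_nx,w_nzx)\le L(\mu)<\infty,$$
so $\mathbb E\,d(w_nx,w_nzx)\to0$. Hence $f(g)=\max_{z\in Z}d(x,gzx)$ satisfies $\mathbb Ef(w_n)\le2\varepsilon$ for large $n$.

By symmetry, $w_n^{-1}$ has the same law as $w_n$. So some $b\in G$ satisfies $f(b)+f(b^{-1})\le4\varepsilon$. Letting $\varepsilon\to0$ while $Z$ exhausts $G$ gives (R). $\square$

## 5. Boundaries are supported on normalish subgroups

A subgroup $J$ is *normalish* if every intersection of finitely many conjugates of $J$ is infinite. The last assertion of the next theorem is [2, Theorem C].

As in [2], we use elements of the form $w_n^{-1}hw_n$. To obtain infinitely many of them, the proof in [2] fixes one $h$ with infinite conjugacy class. Finding such an $h$ takes an argument about the FC-centre, odometers, and stationary measures of equicontinuous actions. We vary $h$ instead, and need only that conjugation is injective.

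**Theorem 4.** *Let $\mu$ be non-degenerate. Let $\eta$ be a $\mu$-boundary on $\mathrm{Sub}(G)$ that is not the Dirac mass at a finite normal subgroup. Then there is an infinite set $S\subseteq G$ such that $S\setminus J$ is finite for $\eta$-almost every $J$. Moreover, $\eta$-almost every subgroup is normalish.*

*Proof.* Write $w_n\eta\to\delta_K$. Since $\mathbb E[w_n\eta]=\eta$, the random subgroup $K$ has law $\eta$.

*Step 1: $K$ is infinite with positive probability.* Otherwise $\eta$ is carried by the countable set of finite subgroups. Let $A$ be the finite set of atoms of largest mass $m>0$. For $F\in A$, the identity $m=\sum_g\mu(g)\,\eta(\{g^{-1}\cdot F\})$ forces $g^{-1}\cdot F\in A$ whenever $\mu(g)>0$. So $A$ is $G$-invariant, and $(w_n\eta)(\{F\})=m$ for all $n$.

As $\{F\}$ is closed, passing to the limit gives $\delta_K(\{F\})\ge m$. Hence $K=F$ almost surely, so $\eta=\delta_F$ and $A=\{F\}$. Then $F$ is finite and normal, contrary to the hypothesis.

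*Step 2: the set $S$.* Put $\varphi(s)=\eta(\{J:s\in J\})$. Fix one trajectory for which $w_n\eta\to\delta_K$ with $K$ infinite. For every $h\in K$, the set $\{J:h\in J\}$ is a clopen neighbourhood of $K$, so
$$\varphi(w_n^{-1}hw_n)=(w_n\eta)(\{J:h\in J\})\longrightarrow1 .$$
Apply this to any finite number of distinct elements of $K$, with a common large $n$. Their conjugates by $w_n^{-1}$ are distinct, so $\{s:\varphi(s)>1-\delta\}$ is infinite for every $\delta>0$.

Choose distinct $s_1,s_2,\dots$ with $\varphi(s_k)>1-2^{-k}$, and let $S=\{s_1,s_2,\dots\}$. By the Borel–Cantelli lemma, the set $E=\{J:S\setminus J\text{ is finite}\}$ has $\eta(E)=1$.

*Step 3: conjugates.* For $g\in G$, choose $n$ with $\mu^{*n}(g)>0$. Stationarity gives $\eta\ge\mu^{*n}(g)\,g\eta$, so $(g\eta)(E)=1$. Since $G$ is countable, for $\eta$-almost every $J$ all conjugates of $J$ lie in $E$. Any finitely many of them share all but finitely many elements of $S$. So $J$ is normalish. $\square$
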